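# Dynamic Stabilization in the Double-Well Duffing Oscillator at Arbitrary Damping and Frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** The symmetric saddle orbit of the forced double-well Duffing oscillator is studied without any small parameter. We prove that, for every positive damping and driving frequency, this saddle is stabilized at a unique threshold amplitude. The bifurcation is always a nondegenerate pitchfork that absorbs two stable asymmetric orbits. The threshold also has a global meaning: two periodic orbits that never cross exist below it, and only below it. We obtain its low-frequency limit and explicit bounds. In an explicit parameter range we further show that the stabilized orbit stays stable until it is lost in a saddle-node bifurcation.

PACS numbers: 05.45.-a

We consider a particle in a double-well potential, subject to linear friction and a harmonic force. In normalized units it obeys

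$$\ddot x+\gamma\dot x-x+x^3=A\cos\omega t, \tag{1}$$

with damping $\gamma>0$, driving amplitude $A\ge0$, and driving frequency $\omega>0$.

Equation (1) models a buckled beam, and its homoclinic chaos has been known since the work of Holmes [1]. Kim and Kim [2] found numerically, for $\gamma=0.1$, that the saddle orbit growing out of the top of the barrier becomes an attractor when $A$ is raised, much as in Kapitza's pendulum [3]. Their stability region lies between a pitchfork (PF) curve and a saddle-node (SN) curve. The effect was then seen in an analog circuit [4]. High-frequency averaging [5] places the threshold near $\sqrt{2/3}\,\omega^2$, and harmonic balance gives approximate criteria at finite frequency [6]. Recent studies of the symmetric orbits [7] and of the low-frequency PF curves [8] locate the bifurcations numerically. On the rigorous side, ordered lower and upper solutions are known to enclose an unstable orbit [9], and periodic orbits of cubic Duffing equations have been counted when the stiffness is small relative to the damping or frequency [10]. To our knowledge, none of this work decides whether stabilization occurs for all parameters, whether its threshold is unique, or whether the PF bifurcation can reverse its direction.

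Here we settle these three questions. The main observation is that, once its zero crossing is held fixed in time, the saddle orbit grows in absolute value with $A$ at every other instant. This makes its stability monotone in $A$.

Let $T=2\pi/\omega$ and $h=T/2$. An *orbit* will mean a solution $x(t)$ whose period is a multiple of $T$. Equation (1) is invariant under $Sx(t)=-x(t+h)$. Functions with $Su=u$ are called antiperiodic, and orbits with $Sx=x$ symmetric. We write Eq. (1) as $N(x)=-A\cos\omega t$, where

$$N(x)=-\ddot x-\gamma\dot x+x-x^3,\qquad Lu=-\ddot u-\gamma\dot u+(1-3x^2)u \tag{2}$$

and $L$ is the linearization of $N$. The torsion number of an orbit of period $T$ is half the mean number of zeros, per period, of a nontrivial solution of $Lu=0$ [11]. A *saddle of torsion number zero*, of any period, is an orbit with a growing Floquet solution that has no zeros.

For a symmetric orbit $L$ has period $h$, and the linearized Poincaré map is the square of the half-period monodromy matrix $M$ [12]. We put

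$$\tau=\operatorname{tr}M,\qquad \delta=\det M=e^{-\gamma h}.$$

The orbit is asymptotically stable if $|\tau|<1+\delta$. At $\tau=1+\delta$ the equation $Lu=0$ has a solution of period $h$, and at $\tau=-(1+\delta)$ it has an antiperiodic one.

**Theorem 1.** *For all $\gamma,\omega>0$ there are numbers $0<A_c<A_1<\infty$ and an analytic family of symmetric orbits $x_A$, $0\le A\le A_1$, with $x_0=0$ and the following properties.*

*(a) The trace satisfies $d\tau/dA<0$ on $(0,A_1)$. The orbit $x_A$ is a saddle for $A<A_c$ and is asymptotically stable for $A_c<A\le A_1$. At $A_1$ its torsion number reaches $1$.*

*(b) For $A<A_c$, $x_A$ is the only saddle of torsion number zero among orbits of all periods. For $A\ge A_c$ there is no such saddle.*

*(c) At $A_c$ a nondegenerate PF bifurcation occurs. Its two asymmetric orbits exist on the side $A<A_c$ and are asymptotically stable near $A_c$. Connected sets of orbits of period $T$ join them to the equilibria $x=\pm1$ at $A=0$.*

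*(d) Two orbits with $x_1(t)<x_2(t)$ for all $t$ exist if and only if $A<A_c$.*

The next result locates the boundaries of the stability region. Put $\Omega=1+\omega^2$ and

$$A_0=\frac{2}{3\sqrt3},\qquad A_H=\sqrt{\tfrac23\left[(\omega^2+\tfrac12)^2+\gamma^2\omega^2\right]},$$

where $A_H$ is the harmonic-balance estimate of the threshold.

**Theorem 2.** *(a) Always $A_c>A_0$, and $A_c\to A_0$ when $\omega\to0$ and $\gamma\omega\to0$.*

*(b) For $\omega\ge1$ and every $\gamma>0$,*

$$1-\frac1{10\,\omega^2}<\frac{A_c}{A_H}<1+\frac1{80\,\omega^2}.$$

*(c) If $\omega\ge1$ and $\gamma\le(\omega+1/\omega)/5$, the family $x_A$ continues past $A_1$. It is asymptotically stable on a whole interval $(A_c,A_{\rm SN})$ and ends in a nondegenerate symmetric SN bifurcation of torsion number $1$, with $0.42<A_{\rm SN}/\Omega^{3/2}<0.50$.*

In the notation of Ref. [2], $A_c$ and $A_{\rm SN}$ are the curves PF(0,1) and upper SN(1,1,s). The range in part (c) contains the three amplitude scans shown there. For $\gamma=0.1$, part (b) gives $9.21<A_c<9.32$ at $\omega=3.3$ and $1.47<A_c<1.61$ at $\omega=1.2$. The values reported in Ref. [2] are $9.255$ and $1.550$.

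We first examine saddles of torsion number zero. Angular brackets denote time averages. By the Krein–Rutman theorem [13], $L$ has exactly one eigenvalue $\lambda$ with a positive periodic eigenfunction $\phi$. This eigenvalue is simple, and the adjoint operator has a positive eigenfunction $\psi$ for it. Both functions have the period of $x^2$. We put $\rho=\phi\psi$ and $p=\dot\phi/\phi$. Then $\langle p\rangle=0$ and

$$\dot p+p^2+\gamma p=1-3x^2-\lambda,\qquad 3\langle x^2\rangle=1-\lambda-\langle p^2\rangle. \tag{3}$$

**Lemma 1.** *(i) If $Lu=0$ has a positive Floquet solution with exponent $\sigma>-\gamma$, then $\sigma$ and $\lambda$ have the same sign. If $\lambda\ge0$, such a solution exists. Thus the saddles of torsion number zero are the orbits with $\lambda>0$.*

*(ii) For each $A$, at most one orbit has $\lambda\ge0$, and it is symmetric.*

*Proof.* (i) The periodic function $q=\dot u/u-p$ has mean $\sigma$ and satisfies

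$$\dot q+(\dot u/u+p+\gamma)q=\lambda.$$

The coefficient has positive mean $\sigma+\gamma$, so $q$ has the sign of $\lambda$. For existence, consider the principal eigenvalue of $e^{-\sigma t}Le^{\sigma t}$. It is continuous in $\sigma$, equals $\lambda$ at $\sigma=0$, and is at most $1-\sigma^2-\gamma\sigma$. If $\lambda\ge0$, it vanishes at some $\sigma\ge0$.

(ii) We use the geometric-mean argument behind the concavity of principal eigenvalues [14]. Let $x_1,x_2$ both have $\lambda\ge0$. Their difference $d$ satisfies $\tilde Ld=0$, where

$$\tilde L=-\partial_t^2-\gamma\partial_t+1-\tfrac32(x_1^2+x_2^2)+\tfrac12d^2.$$

For $u=\sqrt{\phi_1\phi_2}$, Eq. (3) gives

$$\frac{\ddot u+\gamma\dot u}{u}\le1-\tfrac32(x_1^2+x_2^2)-\tfrac14(p_1-p_2)^2,$$

so $\tilde Lu\ge d^2u/2$. At a positive maximum of $d/u$ we would then have $\tilde Ld>0$. A negative minimum is excluded likewise, so $d=0$. Since $x$ and $Sx$ have the same $\lambda$, the orbit is symmetric. ∎

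We next follow the saddle as $A$ increases. An operator $L$ is said to have property (D) if no nontrivial solution of $Lu=0$ has two zeros at a distance $\le h$. Let $\mathcal D$ be the set of pairs $(A,x)$ for which $x$ is a symmetric orbit and $L$ has property (D).

Under (D), real Floquet solutions have no zeros, since a zero would recur after time $h$. Hence $M$ has no negative eigenvalue, and $\tau>-2\sqrt\delta$. Property (D) is open. At a limit point where it fails, some solution has consecutive zeros exactly $h$ apart. This is a Floquet solution with a negative multiplier, so

$$\tau=-2\sqrt\delta\quad\text{on the boundary of }\mathcal D. \tag{4}$$

Because $2\sqrt\delta<1+\delta$, the operator $L$ is invertible on antiperiodic functions throughout the closure of $\mathcal D$. There, by the implicit function theorem, the symmetric orbits locally form an analytic graph over $A$.

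**Lemma 2.** *Let $L$ have an analytic coefficient of period $h$ and property (D). If $u$ is antiperiodic and $Lu=f$ is a nonzero sinusoid of frequency $\omega$, then $u$ has exactly one zero per half period, and this zero is simple.*

*Proof.* We apply Pólya's form of Rolle's theorem [15]. Let $I=[t_1,t_1+h]$ join two consecutive zeros of $f$. The number of zeros of $u$ in $[t_1,t_1+h)$, counted with multiplicity, is odd. Suppose it is at least three. A zero of order three or more is a zero of $f$, so it lies at $t_1$ and recurs at $t_1+h$. In every case, $u$ has at least three zeros in $I$, counted with multiplicity and not all at one point.

By (D), there is a solution $\xi>0$ of $L\xi=0$ on $I$, and

$$Lu=-\frac{e^{-\gamma t}}{\xi}\,\frac{d}{dt}\!\left[e^{\gamma t}\xi^2\,\frac{d}{dt}\frac u\xi\right].$$

The bracket vanishes at two distinct points of $I$. Hence $f$ vanishes in the interior of $I$, which is impossible. ∎

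**Lemma 3.** *At every point of $\mathcal D$ with $A>0$, we have $d\tau/dA<0$ and $d\lambda/dA<0$.*

*Proof.* Put $v=\partial x/\partial A$. Differentiating Eq. (1) gives

$$Lv=-\cos\omega t,\qquad L\dot x=A\omega\sin\omega t. \tag{5}$$

By Lemma 2, $\dot x$ has one zero per half period. So $x$ is strictly monotone between its extrema and has one simple zero $t_0$ per half period. Define

$$w=v-\frac{v(t_0)}{\dot x(t_0)}\,\dot x.$$

This is the $A$-derivative of the orbit when its zero crossing is held fixed. By Eq. (5), $Lw$ is a nonzero sinusoid. Lemma 2 shows that $w$ has exactly the same zeros as $x$, all simple.

To fix the sign of $xw$, replace $3x^2$ in $L$ by $3sx^2$, with $0\le s\le1$. Sturm comparison shows that (D) holds for every $s$. Let $u_1,u_2$ be the antiperiodic responses to $\cos\omega t$ and $\sin\omega t$. By Lemma 2, no nontrivial combination of them has a double zero, so $u_1\dot u_2-\dot u_1u_2$ never vanishes. At $s=0$ this Wronskian is positive, since $u_1+iu_2=e^{i\omega t}/(\Omega-i\gamma\omega)$. It is therefore positive at $s=1$, where $v=-u_1$ and $\dot x=A\omega u_2$. Thus

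$$w\ddot x-\dot w\dot x=v\ddot x-\dot v\dot x<0.$$

At $t_0$ this reads $\dot w\dot x>0$. Consequently

$$xw>0\quad\text{except at the zeros of }x. \tag{6}$$

Let $k(t)$ be the value at time $t+h$ of the solution of $Lu=0$ with $u(t)=0$ and $\dot u(t)=1$. By (D), $k>0$. Variation of constants and first-order perturbation theory give

$$\frac{d\tau}{dA}=-6h\langle xvk\rangle,\qquad \frac{d\lambda}{dA}=-\frac{6\langle xv\rho\rangle}{\langle\rho\rangle}.$$

A time translation of $x$ changes neither $\tau$ nor $\lambda$, so the same formulas yield $\langle x\dot xk\rangle=\langle x\dot x\rho\rangle=0$. We may thus replace $v$ by $w$, and Eq. (6) proves the lemma. ∎

*Proof of Theorem 1(a,b).* We first show that $\mathcal D$ is bounded. The factor $e^{-\gamma t/2}$ removes the damping from $Lu=0$. Property (D) then makes the Dirichlet form positive on every interval of length $h$. Testing it with $\sin\omega t$ and with $\cos\omega t$, and adding, we get

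$$3\langle x^2\rangle<1+\omega^2+\gamma^2/4.$$

Let $m=\max|x|$, and let $C$ denote constants depending only on $\gamma$ and $\omega$. Averaging Eq. (1) against $\cos\omega t$ gives $A\le C(1+m)$. Averaging it against $x$ gives

$$\langle\dot x^2\rangle=\langle x^4-x^2\rangle-A\langle x\cos\omega t\rangle\le C(1+m^2).$$

Since $x$ has a zero, $m^2\le2h\langle|x\dot x|\rangle\le C(1+m)$. This bounds $m$ and $A$, and Eq. (1) then bounds the derivatives of $x$. So $\mathcal D$ has compact closure.

The branch starting from $(0,0)$ therefore continues in $A$ until it meets the boundary of $\mathcal D$ at a finite $A_1$. Along it, $\tau$ decreases strictly from $\tau(0)>1+\delta$ to $-2\sqrt\delta$. It takes the value $1+\delta$ exactly once, and this defines $A_c$. At $A_1$ a Floquet solution has one zero per half period. This proves (a).

Now continue an arbitrary point of $\mathcal D$ toward smaller $A$. Its trace increases, so by Eq. (4) it stays in $\mathcal D$ down to $A=0$. There the damping leaves only the equilibria as orbits, and only $x=0$ is symmetric. Hence $\mathcal D$ consists of the single branch $x_A$, $0\le A<A_1$.

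By Lemma 1, an orbit with $\lambda\ge0$ is symmetric and has a positive Floquet solution with $\sigma\ge0$. Sturm separation puts it in $\mathcal D$, and $\tau=e^{\sigma h}+\delta e^{-\sigma h}\ge1+\delta$. Conversely, on $\mathcal D$ the conditions $\tau>1+\delta$ and $\tau=1+\delta$ give $\lambda>0$ and $\lambda=0$, respectively. Therefore

$$\lambda\ge0\iff x=x_A\text{ and }A\le A_c, \tag{7}$$

with $\lambda=0$ only at $A_c$. This proves (b). ∎

We now turn to the asymmetric orbits. Writing an orbit as $x_A+u$, and taking $L$ at $x_A$, we have

$$Lu=3x_Au^2+u^3. \tag{8}$$

At $A=A_c$, where $\lambda=0$, direct differentiation shows that $J=\psi\dot\phi-\phi\dot\psi+\gamma\rho$ is constant and that

$$\psi L(\phi y)=-\frac{d}{dt}(\rho\dot y)-J\dot y.$$

For periodic $y$ and any smooth function $G$, it follows that

$$\langle G(y)\,\psi L(\phi y)\rangle=\langle\rho\,G'(y)\,\dot y^2\rangle. \tag{9}$$

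The term containing $J$ averages to zero. This is why the signs below do not depend on the damping.

*Proof of Theorem 1(c,d).* At $A_c$ the Poincaré map has multipliers $1$ and $\delta^2$. The $T$-periodic kernel of $L$ is spanned by $\phi$, with $S\phi=-\phi$, and $\lambda'=d\lambda/dA<0$ by Lemma 3. The theorem on bifurcation from a simple eigenvalue [16] shows that the nearby nonzero solutions of Eq. (8) form one curve. By symmetry it has the form

$$u=\epsilon\phi+\epsilon^2u_2+O(\epsilon^3),\qquad A=A_c+\beta\epsilon^2+O(\epsilon^4),$$

where $u_2$ is the antiperiodic solution of $Lu_2=3x_A\phi^2$. Put $u_2=\phi y$. The solvability condition at order $\epsilon^3$, together with Eq. (9) for $G(y)=y$, gives

$$\beta\lambda'\langle\rho\rangle=\langle\psi(6x_A\phi u_2+\phi^3)\rangle=2\langle\rho\dot y^2\rangle+\langle\psi\phi^3\rangle>0.$$

Hence $\beta<0$. The new orbits are asymmetric, so they have $\lambda<0$ by Lemma 1(ii). Their Floquet solution near $\phi$ is positive, so its exponent is negative by Lemma 1(i). Their other multiplier is near $\delta^2<1$. Thus they are asymptotically stable.

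Next let $A\ge A_c$, and suppose that $x_1<x_2$ are orbits. We use the theorem of lower and upper solutions [13]: if two ordered periodic functions $x_-\le x_+$ satisfy $N(x_-)\le-A\cos\omega t\le N(x_+)$, then there is a smallest orbit of the same period between them.

If $x_1$ and $x_2$ both have $\lambda<0$, then $x_1+\epsilon\phi_1$ and $x_2-\epsilon\phi_2$ are strict lower and upper solutions for small $\epsilon>0$. The smallest orbit $x$ between them lies strictly above the lower one. It has $\lambda\ge0$, since otherwise $x-\epsilon'\phi$ would be an upper solution for small $\epsilon'>0$ and would yield a smaller orbit.

So in every case an orbit with $\lambda\ge0$ has another orbit strictly on one side of it. By Eq. (7), $A=A_c$. Applying $S$ if necessary, we obtain a positive periodic solution $u=\phi y$ of Eq. (8). Equation (9) with $G(y)=y^{-2}$ gives

$$3\langle x_A\psi\phi^2\rangle+\langle\psi\phi^3y\rangle=-2\langle\rho\,\dot y^2/y^3\rangle\le0.$$

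The first average vanishes by antiperiodicity and the second is positive. This contradiction proves the "only if" part of (d).

It remains to follow the positive $T$-periodic solutions of Eq. (8) for $A<A_c$. Dividing by $u$ and averaging gives

$$\langle(\dot u/u)^2\rangle+\langle3(x_A+u/2)^2+u^2/4\rangle=1.$$

Hence $\min u\le2$ and $\max u\le e^T\min u$. If a sequence of such solutions tends to zero, then a subsequence of $u/\max u$ tends to a positive solution of $Lu=0$, which requires $A\to A_c$. So for each $A'<A_c$, the positive solutions with $0\le A\le A'$ form a compact subset of the open set $u>0$.

At $A=0$ the only one is $u=1$. It is nondegenerate, so the Leray–Schauder degree is $\pm1$. By the continuation theorem [17], such a compact solution set with nonzero degree contains a connected set joining $A=0$ to $A=A'$. As $A'\to A_c$, all positive solutions tend to zero, since there is none at $A_c$. They then lie on the PF branch with $\epsilon>0$. This, with its image under $S$, completes (c) and (d). ∎

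We next estimate the threshold, beginning with slow driving.

*Proof of Theorem 2(a).* For $A\le A_0$, the constants $-1/\sqrt3$ and $1/\sqrt3$ are lower and upper solutions. An orbit between them has $\lambda\langle\psi\rangle=\langle\psi(1-3x^2)\rangle>0$. By Eq. (7), $A_c>A_0$.

Suppose that $A_c\to A_\infty\in(A_0,\infty]$ along a sequence with $\omega\to0$ and $\gamma\omega\to0$. In the time $s=\omega t$, the threshold orbit satisfies

$$\omega^2X''+\gamma\omega X'+X^3-X=A_c\cos s,$$

and $3\langle X^2\rangle\le1$ by Eq. (3). By the proof of Lemma 3, it decreases on an interval of length $\pi$. Along a subsequence these intervals converge modulo $2\pi$ to an open interval $I$. Monotonicity and the mean-square bound make $X$ locally uniformly bounded in $I$, so Helly's theorem gives a nonincreasing pointwise limit $X_\infty$. Testing the equation against smooth functions supported in $I$ shows that $A_\infty<\infty$ and

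$$X_\infty^3-X_\infty=A_\infty\cos s\quad\text{almost everywhere in }I.$$

Let $I_0$ be the subinterval where $|X_\infty|\le1/\sqrt3$. From the shape of the cubic, $\cos s$ is nondecreasing on $I_0$ and nonincreasing on each remaining piece of $I$. If $I_0$ had positive length, then $|\cos s|\le A_0/A_\infty<1$ on its closure. It would have an endpoint inside $I$ across which $\cos s$ increases strictly, a contradiction. Thus $3X_\infty^2>1$ almost everywhere in $I$. By Fatou's lemma this contradicts $3\langle X^2\rangle\le1$. ∎

The value $A_0$ is the one at which PF curves were numerically seen to accumulate in Ref. [8].

For $\omega\ge1$ we eliminate the higher harmonics exactly, in the manner of Cesari [18]. Write

$$x=a[\cos\theta+Y(\theta)],\qquad\theta=\omega t+\alpha,\qquad b=a^2/\Omega,$$

where $Y$ contains only odd harmonics $|n|\ge3$. Let $\|\cdot\|$ be the sum of the moduli of the complex Fourier coefficients. Equation (1) becomes

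$$Y=bK(\cos\theta+Y)^3,\qquad -Ae^{-i\alpha}=a\Omega\left(1-i\kappa-\tfrac34b-E\right). \tag{10}$$

Here $\kappa=\gamma\omega/\Omega$. The operator $K$ deletes the first harmonic and multiplies the others by $\Omega/(1+n^2\omega^2-in\gamma\omega)$, so $\|K\|\le\Omega/(1+9\omega^2)\le1/5$. The number $E$ is $2b$ times the coefficient of $e^{i\theta}$ in $(\cos\theta+Y)^3-\cos^3\theta$. The term $3Y\cos^2\theta$ contributes to this coefficient only through the third harmonic of $Y$, so

$$|E|\le b\left(\tfrac34\|Y\|+3\|Y\|^2+\|Y\|^3\right). \tag{11}$$

The power series of $Y$ and $E$ in $b$ are therefore majorized, term by term, by those of $\eta$ and $e$, where

$$\eta=\tfrac b5\left[(1+\eta)^3-\tfrac34\right],\qquad e=b\left(\tfrac34\eta+3\eta^2+\eta^3\right).$$

Since $0.12\,(1.05^3-0.75)<0.05$, these series converge slightly beyond $b=0.6$, and $\eta\le0.05$ on $[0,0.6]$. With $z=1+\eta$, differentiation gives

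$$\eta'=\frac{z^3-3/4}{5-3bz^2}\le0.136,\qquad\eta''=\frac{6z^2\eta'+6bz\eta'^2}{5-3bz^2}\le0.33.$$

Hence, on $[0,0.6]$,

$$e\le0.028,\qquad e'\le0.133,\qquad e''\le0.57. \tag{12}$$

We obtain a curve of symmetric orbits, starting from $x=0$, on which

$$\frac{A^2}{\Omega^3}=F(b)=b\left|1-i\kappa-\tfrac34b-E(b)\right|^2>0\qquad(0<b\le0.6).$$

The derivative with respect to $Y$ of the right side of the first equation in (10) has norm at most $3bz^2/5<1$. Near the curve, the problem thus reduces to the second equation for $(a,\alpha)$, whose Jacobian is $A\,dA/da$. It follows that $L$ has an antiperiodic null solution exactly when $F'(b)=0$.

*Proof of Theorem 2(b).* By local uniqueness, the curve follows $x_A$ as long as $A\le A_c$. At $b=0.6$ it has $3\langle x^2\rangle\ge0.9\,\Omega>1$. By Eq. (3), it must have passed through the threshold orbit.

At that orbit put $r^2=3a^2/2$. Equation (3) gives $r\le1$. Equations (10) and (11) then give

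$$\|Y\|\le\frac{(2/3)(1.05^3-0.75)}{9\omega^2}<\frac{0.031}{\omega^2},\qquad\Omega|E|<\frac{0.018}{\omega^2}.$$

Since $2\langle Y^2\rangle\le\|Y\|^2$, the standard deviation of $3x^2$ is at most

$$2\left[8^{-1/2}+2^{-1/2}\|Y\|(2+\|Y\|)\right]<0.797.$$

Multiplying the first equation in (3) by $\dot p$ gives $\langle\dot p^2\rangle=-\langle3x^2\dot p\rangle$, so $\langle\dot p^2\rangle\le0.797^2$. As $p$ has period $h$ and mean zero, Wirtinger's inequality yields $\langle p^2\rangle\le0.159/\omega^2$. Therefore

$$r^2=\frac{1-\langle p^2\rangle}{1+2\langle Y^2\rangle}\ge1-\frac{0.16}{\omega^2},\qquad r\ge1-\frac{0.084}{\omega^2}.$$

With $H=|\omega^2+\frac12-i\gamma\omega|\ge3/2$, Eq. (10) reads

$$\frac{A_c}{A_H}=\frac rH\left|\omega^2+\tfrac12-i\gamma\omega+\tfrac12(1-r^2)-\Omega E\right|.$$

This is at least $r(1-0.012/\omega^2)\ge1-0.096/\omega^2$. It is at most $r[1+(1-r^2)/3]+0.012/\omega^2\le1+0.012/\omega^2$. ∎

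*Proof of Theorem 2(c).* The hypothesis says that $\kappa\le1/5$. Put $B=b(1-i\kappa-3b/4)$ and $F_0=b[(1-3b/4)^2+\kappa^2]$. Then

$$F=F_0-2\operatorname{Re}(\bar BE)+b|E|^2.$$

On $[0,0.6]$ we have $|B|\le0.352$, $|bB'|\le0.21$, and $|B''|=1.5$. Because $e=O(b^2)$ has nonnegative coefficients, $e'(b)\le0.133\,b/0.6$, so $|B'E'|\le0.0466$. Using Eq. (12),

$$|F''-F_0''|\le2\,[1.5e+2(0.0466)+0.352e'']+(be^2)''<0.73.$$

But $F_0''=-3+27b/8\le-0.975$, so $F''<0$ throughout. At $b=0.6$ we have $|B'|\le0.224$, and hence

$$|F'-F_0'|\le2\,[0.224e+0.352e']+(be^2)'<0.12,\qquad F_0'=\kappa^2-0.1925<-0.15.$$

Since $F'(0)>0$, the function $F$ has exactly one critical point $b_*$ in $(0,0.6)$, a nondegenerate maximum. This is a nondegenerate SN bifurcation at $A_{\rm SN}^2=\Omega^3F(b_*)$. For $b<b_*$ the curve continues $x_A$ and has $\tau>-(1+\delta)$. Equality holds at $b_*$, so $A_{\rm SN}>A_1$.

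Along the whole curve,

$$3x^2-1\le1.8\,(1.05)^2\,\Omega-1<4\omega^2.$$

By Sturm comparison, consecutive zeros of solutions of $Lu=0$ are more than $h/2$ apart. A solution of period $h$ thus has no zeros, so $\tau=1+\delta$ implies $\lambda=0$, that is, $A=A_c$. Hence $|\tau|<1+\delta$ on $(A_c,A_{\rm SN})$. The same spacing shows that the antiperiodic solution at $b_*$ has one zero per half period, so the torsion number is $1$.

The bounds on $A_{\rm SN}$ follow from $16/81\le\max F_0\le16/81+0.024$ and $|\sqrt F-\sqrt{F_0}|\le0.022$. ∎

We close with the scope of these results. Theorem 1 remains true when $-x+x^3$ is replaced by any odd real-analytic force $g(x)$ with $g'(0)<0$ and $g'''\ge c>0$, the equilibria $\pm1$ becoming the nonzero roots of $g$. The coefficient of $L$ is then $-g'(x)$, and the proofs change as follows.

- In Lemma 1(ii), convexity of $g'$ replaces $d^2/2$ by a term at least $cd^2/12$.
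- In Lemma 3, $3x^2$ becomes $g'(x)-g'(0)$, and $6x$ becomes $g''(x)$, which has the sign of $x$.
- Property (D) bounds $\langle g'(x)\rangle$ and hence $\langle x^2\rangle$. Boundedness of $\mathcal D$ then follows from $|g(x)|\le|x|\,[g'(x)+2|g'(0)|]$.
- The right side of Eq. (8) has Taylor coefficients $g''/2$ and $g'''/6>0$, and it is at least $g''u^2/2+cu^3/6$ for $u>0$.
- Positive solutions are bounded because $[g(x+u)-g(x)]/u\ge g'(0)+cu^2/24$.

Finally, Theorem 1 gives an exact sense to the observation of Ref. [2] that the stabilized oscillator resembles the single-well one. With the force $x+x^3$, every orbit has $\langle x+x^3\rangle=0$, so any two orbits meet. Its linearization has $\lambda<0$, so there is no saddle of torsion number zero. The double-well oscillator acquires both properties precisely at $A_c$ and keeps them at all larger amplitudes. We do not claim that the stabilized orbit is the only attractor. Outside the range of Theorem 2(c), we have shown that its stability extends beyond $A_1$, but have not determined how it is eventually lost.

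---

[1] P. J. Holmes, Philos. Trans. R. Soc. London A **292**, 419 (1979).

[2] S.-Y. Kim and Y. Kim, Phys. Rev. E **61**, 6517 (2000); arXiv:chao-dyn/9907015.

[3] P. L. Kapitza, in *Collected Papers of P. L. Kapitza*, edited by D. ter Haar (Pergamon, London, 1965), p. 714.

[4] Y. Kim, S. Y. Lee, and S.-Y. Kim, Phys. Lett. A **275**, 254 (2000).

[5] I. I. Blekhman, *Vibrational Mechanics* (World Scientific, Singapore, 2000); P. S. Landa and P. V. E. McClintock, J. Phys. A **33**, L433 (2000).

[6] Z. Wu, R. L. Harne, and K. W. Wang, J. Comput. Nonlinear Dynam. **10**, 011016 (2015).

[7] A. C. Marti and E. D. Leonel, arXiv:2607.05604.

[8] P. Jaros and P. Perlikowski, arXiv:2609.26719.

[9] F. I. Njoku and P. Omari, Appl. Math. Comput. **135**, 471 (2003).

[10] H. Chen and Y. Li, Proc. Am. Math. Soc. **135**, 3925 (2007); Nonlinearity **21**, 2485 (2008).

[11] U. Parlitz, Int. J. Bifurcation Chaos **3**, 703 (1993).

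[12] J. W. Swift and K. Wiesenfeld, Phys. Rev. Lett. **52**, 705 (1984).

[13] H. Amann, SIAM Rev. **18**, 620 (1976); C. De Coster and P. Habets, *Two-Point Boundary Value Problems: Lower and Upper Solutions* (Elsevier, Amsterdam, 2006).

[14] H. Berestycki, L. Nirenberg, and S. R. S. Varadhan, Commun. Pure Appl. Math. **47**, 47 (1994).

[15] G. Pólya, Trans. Am. Math. Soc. **24**, 312 (1922). For the related variation-diminishing property on the circle, see J. C. Mairhuber, I. J. Schoenberg, and R. E. Williamson, Rend. Circ. Mat. Palermo **8**, 241 (1959).

[16] M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. **8**, 321 (1971).

[17] J. Leray and J. Schauder, Ann. Sci. Éc. Norm. Supér. **51**, 45 (1934).

[18] L. Cesari, Contrib. Differential Equations **1**, 149 (1963).
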